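# Equivariant endomorphisms of p-adic Lie towers, via factorials of n-series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_\infty/K$ be a $p$-adic Lie extension of a $p$-adic field, of dimension at least 2 and with finite residue field. We determine all continuous $K$-linear Galois-equivariant endomorphisms of $\widehat{K_\infty}$: they are given by measures on the kernel of the adjoint representation. For every Lubin–Tate tower over $K\neq\mathbf Q_p$, they all come from the Iwasawa algebra. This was known for $K=\mathbf Q_{p^2}$. On the way we show that bounded functions on connected character varieties of any dimension are measures, extending Colović's theorem for the Schneider–Teitelbaum curve. One estimate uses products analogous to the factorials of $n$-series of Devalapurkar and Misterka.

## 1. Introduction

Let $K/\mathbf Q_p$ be finite, let $C=\mathbf C_p$, and normalize the valuation by $v(p)=1$. A *distribution* on a profinite set is a finitely additive function on its compact open subsets. It is a *measure* if $\|\mu\|=\sup_U|\mu(U)|$ is finite.

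Let $K_\infty/K$ be Galois with group a $p$-adic Lie group $\Gamma$, and let $M\subset C$ be the completion of $K_\infty$.

**Problem.** What are the continuous $K$-linear $\Gamma$-equivariant maps $M\to M$?

### Known results

- For $C$ in place of $M$, there are only scalars (Fontaine [Fon]).
- For ramified $\mathbf Z_p$-extensions there are Tate's normalized traces [Ta]. These do not come from the Iwasawa algebra.
- For Lubin–Tate towers the problem was studied by Fourquaux [Fou] and by Ardakov and Berger [AB, §1.7]. For $K=\mathbf Q_{p^2}$ with uniformizer $p$, the latter proved that all such maps come from the Iwasawa algebra if and only if all bounded functions on the Schneider–Teitelbaum character variety [ST] are measures.
- In November 2026 this statement about bounded functions was proved by Berger, Sprang and Steingart [BSS] for quadratic fields, and by Colović [Co] for all fields. This solves the problem for the Lubin–Tate tower of $\mathbf Q_{p^2}$. A consequence for the associated orders in that tower is [BSS, Theorem 1.4].

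The equivalence in [AB] rests on Katz's isomorphism, a result about formal groups of height two. To my knowledge the problem has remained open for Lubin–Tate towers with $[K:\mathbf Q_p]\ge3$, and for general $\Gamma$.

### New results

Let $\mathfrak g=\operatorname{Lie}\Gamma$ and $Z=\ker(\operatorname{Ad}:\Gamma\to \mathrm{GL}(\mathfrak g))$. For $f:M\to M$ put $\|f\|=\sup_{x\in o_M}|f(x)|$.

**Theorem A.** *Suppose that $\dim\Gamma\ge2$ and that $K_\infty$ has finite residue field. The continuous $K$-linear $\Gamma$-equivariant maps $f:M\to M$ are exactly the maps*
$$f(x)=\int_Z\gamma(x)\,d\mu(\gamma),$$
*where $\mu$ is a $K_\infty$-valued measure on $Z$ with $\gamma(\mu(U))=\mu(\gamma U\gamma^{-1})$ for all $\gamma\in\Gamma$ and all $U$. The measure is unique, and $\|\mu\|=\|f\|$. In particular, if $Z$ is central, then*
$$\operatorname{End}_{o_K[\Gamma]}(o_M)=o_K[[Z]].$$

The group $Z$ is central if, for example, $\Gamma$ is abelian or open in $\mathrm{GL}_r(\mathbf Z_p)$. The dimension hypothesis is sharp. If $\dim\Gamma=1$, Tate's normalized trace is an equivariant endomorphism given by the unbounded Haar distribution.

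For a finite Galois extension $E/K$, the *associated order* is
$$\mathcal A_E=\{\lambda\in K[\operatorname{Gal}(E/K)]:\lambda o_E\subset o_E\}.$$

**Corollary B.** *Let $K'/K$ be an abelian extension containing a totally ramified $\mathbf Z_p^2$-extension. For $K\ne\mathbf Q_p$ this includes every Lubin–Tate tower and $K^{\rm ab}$. Put $G=\operatorname{Gal}(K'/K)$. Then*
$$\operatorname{End}_{o_K[G]}(o_{\widehat{K'}})=o_K[[G]].$$
*Moreover, every finite subextension $E$ lies in a finite subextension $E'$ such that the image of $\mathcal A_{E'}$ in $\mathcal A_E$ is $o_K[\operatorname{Gal}(E/K)]$.*

An abelian tower of dimension $d$ leads to a character variety of dimension $d-1$, and we also need its powers. So we must go beyond the curve treated in [Co].

Let $T\neq0$ be a finite free $\mathbf Z_p$-module, and let $W\subset\operatorname{Hom}_{\mathbf Z_p}(T,K)$ be a $K$-subspace. The continuous characters of $T$ form an open polydisc. Following Kings and Sprang [KS], let $\mathfrak X_W$ be the closed subgroup over $K$ defined by $\log\chi\in W$. It contains all characters of finite order. Call $W$ *nondegenerate* if no nonzero element of $T$ is killed by all of $W$.

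**Theorem C.** *The Fourier transform identifies $o_K[[T]]$ with the ring of analytic functions on $\mathfrak X_W$ bounded by $1$ if and only if $W$ is nondegenerate.*

Colović's theorem is the case where $T=o_K$ and $W$ is spanned by the inclusion $o_K\to K$.

### Method

Devalapurkar and Misterka [DM] observe that the $n$-series $s(n)=[n]_F(t)$ of any formal group law satisfies $s(a-b)\mid s(a)-s(b)$. They use this to develop factorials, binomial coefficients and a Legendre formula for $s$. In §2 we index torsion points by $\mathbf Z^h$, where $h$ is the height, and interpolate at them. The interpolation denominators are analogous to these factorials, and a Legendre estimate gives a maximum principle for every formal group law of finite height over $o_C$.

For the torsion points of $\widehat{\mathbf G}_m$ such a principle goes back to Fresnel and de Mathan, and for Lubin–Tate groups it is due to Berger (see [Be]). Colović refined it using the transitivity of $o_K^\times$ on torsion points of a given level. That symmetry is not available in our setting.

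Section 3 combines the maximum principle with Colović's cyclotomic trace argument and a tensor power trick. Sections 4–7 deduce Theorem A and Corollary B.

## 2. Factorials of n-series and a maximum principle

Let $F$ be a one-dimensional formal group law over $o_C$ of finite height $h$, and put $Q=p^h$. Write $\oplus,\ominus$ for the group operations on $\mathfrak m_C$. Since $X\ominus Y$ is $X-Y$ times a unit, we have $v(x\ominus y)=v(x-y)$.

Weierstrass preparation gives $v([p]x)=\sum_{\omega\in F[p]}v(x-\omega)$. Let $\delta>0$ be the least valuation of a point of $F[p]$. Then
$$v([p]x)=Qv(x)\ \text{ if }v(x)<\delta,\qquad v([p]x)\ge v(x)+\delta\ \text{ if }v(x)\ge\delta .$$
It follows that
$$[p^n]x=x_0\ \Longrightarrow\ v(x)\ge c_0Q^{-n},\qquad c_0=\min(\delta,v(x_0)).\tag{1}$$

Let $\omega$ have order $p^k$ with $k\ge1$. If $v(\omega)\ge\delta$, then the nonzero point $[p^{k-1}]\omega$ of $F[p]$ has valuation at least $k\delta$, which bounds $k$. For larger $k$ we therefore have $v(\omega)=v([p]\omega)/Q$. So there is a constant $c_1$ such that, for all $k\geq1$,
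$$\omega\text{ has order }p^k\ \Longrightarrow\ v(\omega)\le c_1Q^{-k}.\tag{2}$$

Fix a basis $t_1,\dots,t_h$ of $F[p^n]\cong(\mathbf Z/p^n)^h$, and put
$$s(a)=[a_1](t_1)\oplus\dots\oplus[a_h](t_h)\qquad(a\in\mathbf Z^h).$$
Then $s(a)-s(b)$ is a unit times $s(a-b)$. For $m\le n$ and $a\in I_m=\{0,\dots,p^m-1\}^h$, put
$$\Pi_a=\prod_{b\in I_m,\ b\ne a}s(a-b).$$
When $h=1$, this is $a!_s\,(p^m-1-a)!_s$ up to a unit, in the notation of [DM].

**Lemma 2.1 (Legendre estimate).** $v(\Pi_a)\le c_1\,m\,Q^{m-n}$.

*Proof.* For $0\le k<m$, at most $Q^{m-k}$ elements $b\in I_m$ satisfy $a-b\in p^k\mathbf Z^h\setminus p^{k+1}\mathbf Z^h$. For these, $s(a-b)$ has order $p^{n-k}$. Apply (2) and sum over $k$. ∎

**Proposition 2.2.** *Let $\phi=\sum a_iX^i$ have bounded coefficients in $C$, and let $x_0\in\mathfrak m_C$. Then*
$$\sup_i|a_i|=\limsup_{n\to\infty}\ \max_{[p^n]x=x_0}|\phi(x)|.$$

*Proof.* The inequality $\ge$ is clear. Assume $\phi\ne0$. Put $\rho_n=c_0Q^{-n}$ and $V_n=\min_i(v(a_i)+i\rho_n)$. Let $D_n$ be the largest index attaining this minimum. The sequence $V_n$ decreases to $\inf_iv(a_i)$, and
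$$V_{n+1}\le V_n-D_n(\rho_n-\rho_{n+1}).$$
Hence $\sum D_nQ^{-n}<\infty$. Since the harmonic series diverges, $nD_nQ^{-n}\to0$ along an infinite set of integers $n$.

Take a large $n$ in this set, and let $m\ge0$ be minimal with $Q^m>D_n$. Then $m\le n$ and $mQ^m\le nQD_n$. Choose $y$ with $[p^n]y=x_0$, and choose $J\subset I_m$ with $D_n+1$ elements. The points $y_a=y\oplus s(a)$, for $a\in J$, are distinct solutions of $[p^n]x=x_0$. The divided difference of $\phi$ at these points is
$$\sum_{a\in J}\frac{\phi(y_a)}{\prod_{b\in J,\,b\ne a}(y_a-y_b)}=\sum_{i\ge D_n}a_i\,H_{i-D_n}\big((y_a)_{a\in J}\big),$$
where $H_j$ is the complete homogeneous symmetric polynomial of degree $j$.

By (1) and the choice of $D_n$, the term $i=D_n$ strictly dominates the right side. So the right side has valuation $v(a_{D_n})\le V_n$. Each denominator on the left divides the corresponding $\Pi_a$ in $o_C$. Lemma 2.1 now gives
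$$\min_{a\in J}v(\phi(y_a))\le V_n+c_1Q\cdot nD_nQ^{-n}.$$
Let $n\to\infty$ in the chosen set. ∎

## 3. Bounded functions on character varieties

Let $h$ be the rank of $T$. We use the following uniformization, which is [KS, Theorem C] together with the classification [SW, Theorem B].

> For every $C$-subspace $V\subset\operatorname{Hom}(T,C)$, the rigid group $\mathfrak X_V$ over $C$ is the generic fibre of a $p$-divisible group over $o_C$, of height $h$ and dimension $\dim V$. It is the group classified by the pair $(\operatorname{Hom}(T,\mathbf Z_p(1)),V)$.

The classification is an equivalence of categories, and $\mathbf Q_p/\mathbf Z_p$ corresponds to $(\mathbf Z_p,0)$. If $V$ is nondegenerate, the group therefore has no nonzero map to $\mathbf Q_p/\mathbf Z_p$, so it is connected. In that case $\mathfrak X_V$ is an open polydisc, with a formal group law over $o_C$ of height $h$.

In the next two propositions, $W\subset\operatorname{Hom}(T,K)$ is nondegenerate and $\phi$ is a bounded analytic function on $\mathfrak X_{W,C}$, with supremum norm $\|\phi\|$.

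**Proposition 3.1.** *For every character $\chi_0$ of finite order,*
$$\|\phi\|=\limsup_{n\to\infty}\ \max_{\chi^{p^n}=\chi_0}|\phi(\chi)|.$$

*Proof.* Call the right side $R$. Let $\chi\in\mathfrak X_W(C)$, and suppose first that $\log\chi:T\to C$ is injective. The line $V=C\log\chi$ is then nondegenerate. The subgroup $\mathfrak X_V$ contains $\chi$ and all characters of finite order. Proposition 2.2, applied on $\mathfrak X_V$, gives $|\phi(\chi)|\le R$.

It remains to see that such $\chi$ are dense. Let $w_1,\dots,w_r$ be a basis of $W$. The map $\sum c_iw_i$ is injective whenever $c_1,\dots,c_r\in C$ are linearly independent over $K$, and such tuples are dense in $C^r$. So any $\chi$ can be replaced by $\chi\exp(w)$, with $w\in W_C$ arbitrarily small, so as to make its logarithm injective. ∎

By finite Fourier inversion, there is a unique distribution $\mu$ on $T$ with $\int\chi\,d\mu=\phi(\chi)$ for all $\chi$ of finite order. We call it the *distribution of $\phi$*.

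**Proposition 3.2.** *Suppose that for each $\sigma\in G_K$ there is $c_\sigma\in T$ with $\sigma(\mu(U))=\mu(U+c_\sigma)$ for all $U$. Then $\mu$ is a measure, $\|\mu\|=\|\phi\|$, and $\phi$ is the Fourier transform of $\mu$.*

*Proof.* It suffices to show $\|\mu\|\le\|\phi\|$. Indeed, the difference between $\phi$ and the Fourier transform of $\mu$ is then bounded and vanishes at all characters of finite order. It is zero by Proposition 3.1.

*Step 1: $\mu$ is $K$-valued.* Here we follow the trace argument of [Co]. Let $\chi_0$ have order $p^m>1$, and put
$$P\phi(\chi)=p^{-m}\sum_{j\bmod p^m}\phi(\chi\chi_0^j).$$
This is a bounded analytic function. Its distribution is the restriction of $\mu$ to $\ker\chi_0$, which is again $K$-valued.

Put $L_n=K(\mu_{p^n})$. If $\chi^{p^n}=\chi_0$, then $\phi(\chi)\in L_{n+m}$ and $\chi\chi_0^j=\chi^{1+jp^n}$. For large $n$ these characters are the conjugates of $\chi$ over $L_n$. Thus
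$$P\phi(\chi)=p^{-m}\operatorname{Tr}_{L_{n+m}/L_n}\phi(\chi).$$
By Tate [Ta, §3.1], there is a constant $c$ such that
$$|p^{-1}\operatorname{Tr}_{L_{n+1}/L_n}x|\le|p|^{-cp^{-n}}|x|$$
for all large $n$ and all $x\in L_{n+1}$. Since $m$ is fixed, Proposition 3.1 gives $\|P\phi\|\le\|\phi\|$.

Now fix $a\in T$. Multiplying $\phi$ by $\chi\mapsto\chi(-a)$ preserves its norm and translates $\mu$. Next apply the operators $P$ for $h$ characters whose kernels intersect in $p^mT$, and evaluate at the trivial character. This gives $|\mu(a+p^mT)|\le\|\phi\|$.

*Step 2: the general case.* For $k\ge1$ consider
$$\Phi(\chi_1,\dots,\chi_k)=\phi(\chi_1)\cdots\phi(\chi_k)\,\phi\big((\chi_1\cdots\chi_k)^{-1}\big).$$
This function is bounded by $\|\phi\|^{k+1}$ on the character variety of $(T^k,W^{\oplus k})$, and $W^{\oplus k}$ is nondegenerate. Fix $n$ and write $\mu_b=\mu(b+p^nT)$. The distribution $\nu$ of $\Phi$ satisfies
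$$\nu\Big(\prod_{i=1}^k(a_i+p^nT)\Big)=\sum_{b\in T/p^nT}\mu_b\,\mu_{b+a_1}\cdots\mu_{b+a_k}.$$
Applying $\sigma\in G_K$ only shifts the index $b$. So $\nu$ is $K$-valued, and Step 1 applies to $\Phi$. Taking all $a_i=0$ gives
$$\Big|\sum_b\mu_b^{\,k+1}\Big|\le\|\phi\|^{k+1}\qquad\text{for all }k\ge1.$$
Hence the Taylor series of $\sum_b(1-\mu_bX)^{-1}$ converges for $|X|\,\|\phi\|<1$. In characteristic zero, this rational function has a pole at $1/\mu_b$ whenever $\mu_b\ne0$. Therefore $|\mu_b|\le\|\phi\|$. ∎

**Proof of Theorem C.** A measure is determined by its values on characters of finite order, so the Fourier transform is injective. A function defined over $K$ has a $K$-valued distribution. For nondegenerate $W$, Proposition 3.2 therefore gives surjectivity.

If $W$ kills some $a\ne0$, then $\chi\mapsto\chi(a)$ is a nonconstant map from $\mathfrak X_W$ to the discrete group $\mu_{p^\infty}$. The locus $\chi(a)=1$ gives a nontrivial idempotent, whereas $o_K[[T]]$ is a domain. ∎

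## 4. Operators and distributions

From now on $K_\infty/K$ is as in Theorem A. We use the Ax–Sen–Tate theorem freely, along with the following standard facts.

> **(R)** In a $p$-adic Lie extension of $K$ with finite residue field, the upper ramification subgroups are open [Se1]. If the dimension is positive, the extension is deeply ramified [CG, §2], and its completion is a perfectoid field [GR, §6.6].

Choose a sufficiently small $\operatorname{Ad}(\Gamma)$-stable lattice $\mathfrak L\subset\mathfrak g$. The groups $\Gamma_n=\exp(p^n\mathfrak L)$ are then open, normal, uniform and contained in the inertia subgroup. Put $K_n=K_\infty^{\Gamma_n}$.

Let $f:M\to M$ be continuous and $K$-linear. The elements of $\Gamma/\Gamma_n$ form an $M$-basis of $\operatorname{Hom}_K(K_n,M)$. So there is a unique $M$-valued distribution $\mu_f$ on $\Gamma$ such that
$$f(x)=\sum_{\gamma\in\Gamma/\Gamma_n}\mu_f(\gamma\Gamma_n)\,\gamma(x)\qquad(n\ge0,\ x\in K_n).\tag{3}$$
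It determines $f$. If it is a measure, then $f(x)=\int\gamma(x)\,d\mu_f$ for all $x\in M$, by continuity.

Let $\iota_n=\sum_jx_j\otimes y_j\in K_n\otimes_KK_n$ be the diagonal idempotent, so that $\sum_jx_j\gamma(y_j)=\mathbf 1_{\Gamma_n}(\gamma)$. For $g\in\Gamma$ put
$$f_{g,n}(x)=\sum_jg(x_j)f(y_jx).$$
This map is continuous, and its distribution is the restriction of $\mu_f$ to $g\Gamma_n$. Consequently
$$f=\sum_{g\in\Gamma/\Gamma_n}f_{g,n},\qquad f_{g,n}(cx)=g(c)f_{g,n}(x)\quad(c\in K_n).\tag{4}$$
If $f$ commutes with $\Gamma_n$, so does $f_{g,n}$.

**Lemma 4.1.** *If $\mu_f$ is a measure, then $\|\mu_f\|=\|f\|$.*

*Proof.* Clearly $\|f\|\le\|\mu_f\|$. Consider the map
$$S=o_M\widehat\otimes_{o_K}o_M\longrightarrow\mathcal C(\Gamma,o_M),\qquad x\otimes y\mapsto(\gamma\mapsto x\gamma(y)).$$
Every function in its image has $\mu_f$-integral of absolute value at most $\|f\|$. So it suffices to show that the image contains $c\mathbf 1_{g\Gamma_n}$ for all $c\in\mathfrak m_M$.

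Since $M$ is perfectoid, $S$ is a quotient of a perfectoid ring $o_M\langle X_i^{1/p^\infty}:i\in I\rangle$. By [BS, Corollary 7.3 and Theorem 7.4], there is a universal perfectoid $S$-algebra $S'$, and $S\to S'$ is surjective. The ring $\mathcal C(\Gamma,o_M)$ is perfectoid, so our map factors through $S'$.

The image of $S'$ in $S'[1/p]$ is perfectoid and $p$-root closed [ČS, §2.1]. It therefore contains all topologically nilpotent elements. In particular it contains $c$ times the idempotent $\sum_jg(x_j)\otimes y_j$. This element maps to $c\mathbf 1_{g\Gamma_n}$. ∎

The next two sections prove that $\mu_f$ is a measure whenever $f$ is equivariant.

## 5. The case of an abelian Lie algebra

**Proposition 5.1.** *Suppose that $K_\infty/K$ is totally ramified with group $A\cong\mathbf Z_p^d$, where $d\ge2$. Let $\alpha$ be an automorphism of $A$ of finite order. Let $u:M\to M$ be continuous and $K$-linear, with $u\circ a=\alpha(a)\circ u$ for all $a\in A$. Then $\mu_u$ is a measure.*

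*Proof.* We write $A$ additively, take $\Gamma_n=p^nA$, and assume $u\ne0$.

*Step 1: the subspace $W$.* Let $W$ be the kernel of $\operatorname{Hom}(A,K)\to H^1(G_K,C)$. Thus $w\in W$ exactly when some $z\in M$ satisfies $a(z)-z=w(a)$ for all $a\in A$.

Tate [Ta, §3] proved that $H^1(G_K,C)$ has dimension one over $K$, and that a character $G_K\to\mathbf Z_p$ defining a ramified $\mathbf Z_p$-extension has nonzero class. So $W$ has codimension at most one and contains no nonzero $\mathbf Z_p$-valued homomorphism. If $W$ killed some $a\ne0$, it would be the whole annihilator of $a$. Since $d\ge2$, that annihilator contains a nonzero $\mathbf Z_p$-valued homomorphism. Hence $W$ is nondegenerate.

Next, $\alpha$ preserves $W$. Choose $n$ and $x\in K_n$ with $u(x)\ne0$, and note that $u(x)\in K_n$. Given $w$ and $z$ as above, put $z'=u(xz)/u(x)$. Then $\alpha(a)(z')-z'=w(a)$ for $a\in p^nA$. Restriction to an open subgroup is injective on $H^1(G_K,C)$, so $w\circ\alpha^{-1}\in W$.

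*Step 2: an analytic family of eigenvectors.* Let $\mathcal M=C\widehat\otimes_KM$, with $A$ and $u$ acting on the second factor. Let $\operatorname{ev}:\mathcal M\to C$ be multiplication. Using a Banach basis of $C$ over $K$, we see that $\mathcal M^A=C$.

We construct, for each $\chi\in\mathfrak X_W(C)$, a unit $e_\chi\in\mathcal M$ with
$$a(e_\chi)=\chi(a)e_\chi,\qquad\operatorname{ev}(e_\chi)=1.$$
Since $\mathcal M^A=C$, such a unit is unique and spans the $\chi$-eigenspace.

Choose a basis $w_i$ of $W$, with corresponding elements $z_i\in M$. Let $Y\subset\mathfrak X_{W,C}$ be an affinoid open, and write $\log\chi=\sum\tau_iw_i$ with $\tau_i\in\mathcal O(Y)$. Choose $b_i\in K_\infty$ with $\|\tau_i\|\,|z_i-b_i|<|p|^2$. Then
$$\epsilon=\exp\Big(\sum_i\tau_i\otimes(z_i-b_i)\Big)$$
is a unit of $\mathcal O(Y)\widehat\otimes_KM$. Take $n$ so large that all $b_i$ lie in $K_n$ and that $\chi(a)=\exp(\log\chi(a))$ on $Y$ for all $a\in p^nA$. Then $a(\epsilon)=\chi(a)\epsilon$ for these $a$. Put
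$$e=\operatorname{ev}(\epsilon)^{-1}\sum_{a\in A/p^nA}\chi(a)^{-1}\,a(\iota_n\epsilon).$$
The $a(\iota_n)$ are orthogonal idempotents with sum $1$, so $e$ is a unit. It satisfies $a(e)=\chi(a)e$ and $\operatorname{ev}(e)=1$. Its specializations are the required $e_\chi$.

This construction shows that
$$\phi(\chi)=\operatorname{ev}(u(e_\chi))$$
is analytic on $\mathfrak X_{W,C}$. If $\chi$ is trivial on $p^nA$, then $e_\chi=\sum_a\chi(a)^{-1}a(\iota_n)$ lies in $C\otimes K_n$, and (3) gives $\phi(\chi)=\int\chi\,d\mu_u$. So $\mu_u$ is the distribution of $\phi$. In particular $\phi\ne0$.

*Step 3: $\phi$ is bounded.* The element $u(e_\chi)$ lies in the eigenspace of $\chi\circ\alpha^{-1}$. This character belongs to $\mathfrak X_W$ by Step 1. Hence
$$u(e_\chi)=\phi(\chi)\,e_{\chi\circ\alpha^{-1}}.$$
If $\alpha^r=1$, then $\prod_{j=0}^{r-1}\phi(\chi\circ\alpha^{-j})$ is an eigenvalue of the bounded operator $u^r$ on $\mathcal M$. So this product is bounded as a function of $\chi$.

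Each factor is a nonzero analytic function on the open polydisc $\mathfrak X_{W,C}$. The Gauss norms of radius $\rho<1$ are multiplicative and nondecreasing in $\rho$. Therefore each factor is bounded.

*Step 4: conclusion.* Substituting $u=\alpha(a)\circ u\circ a^{-1}$ into (3) gives
$$\alpha(a)\big(\mu_u(U)\big)=\mu_u\big(U+\alpha(a)-a\big).$$
Every element of $G_K$ acts on $M$ as some $\alpha(a)$. So Proposition 3.2 applies. ∎

**Corollary 5.2.** *If $\mathfrak g$ is abelian and $f$ is equivariant, then $\mu_f$ is a measure.*

*Proof.* Here $\Gamma_0\cong\mathbf Z_p^d$. For $g\in\Gamma$, the map $u=g^{-1}\circ f_{g,0}$ is $K_0$-linear by (4). It satisfies $u\circ a=(g^{-1}ag)\circ u$ for $a\in\Gamma_0$. Conjugation by $g$ has finite order on $\Gamma_0$, because $\Gamma_0$ is abelian and of finite index. Apply Proposition 5.1 over $K_0$, and sum over $g\in\Gamma/\Gamma_0$. ∎

## 6. The case of a nonabelian Lie algebra

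Let $B_n\subset M$ be the Banach $K_n$-algebra of $\Gamma_n$-analytic vectors, with $\|\cdot\|_n$ the Gauss norm of the orbit map. Put $M^{\rm la}=\bigcup_nB_n$. By [BC, §2]:

- $\mathfrak g$ acts on $B_n$ by bounded $K_n$-linear derivations;
- the inclusions $B_n\subset B_{n+1}\subset M$ have norm at most $1$;
- $\|y\|_n\to|y|$ for each $y\in M^{\rm la}$.

Fix a basis $\xi_i$ of $\mathfrak g$. We need the following two results.

> **(S1)** The elements $\sum\theta_i\otimes\xi_i\in C\otimes\mathfrak g$ such that $\sum\theta_i\,\xi_i(y)=0$ for all $y\in M^{\rm la}$ form a line, spanned by the Sen operator.
>
> **(S2)** The Lie algebra of inertia, here $\mathfrak g$, is the smallest $\mathbf Q_p$-subspace whose $C$-span contains the Sen operator.

Statement (S1) is the infinitesimal form of [BC, Théorème 6.1 and Proposition 6.3]. These results identify $C\widehat\otimes_{K_n}B_n$, for large $n$, with the functions on the quotient of the analytic group $\Gamma_n$ over $C$ by the one-parameter subgroup in the Sen direction. Statement (S2) is Sen's theorem [Se2, Theorem 11].

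The equations in (S1) have coefficients in $M$. So they define a line $\mathcal S\subset M\otimes\mathfrak g$. Choose a generator $\Theta=\sum\theta_i\otimes\xi_i$ of it.

The group $\Gamma$ acts on $M\otimes\mathfrak g$ in two commuting ways: on coefficients, and through $\operatorname{Ad}$. The diagonal action preserves $\mathcal S$. Hence $\mathcal S$ has the same stabilizer $N$ for the two actions. This closed subgroup is normal, since its action on coefficients preserves each line $\gamma^{-1}\mathcal S=\operatorname{Ad}(\gamma)\mathcal S$.

**Lemma 6.1.** *If $N$ is open, then $\mathfrak g$ is abelian.*

*Proof.* Let $\xi\in\mathfrak g$. Since $N$ is open, $[\xi,\Theta]=c\Theta$ for some eigenvalue $c$ of $\operatorname{ad}\xi$. Let $P$ be the minimal polynomial of $c$ over $\mathbf Q_p$. The $C$-span of $\ker P(\operatorname{ad}\xi)$ contains $\Theta$, so $P(\operatorname{ad}\xi)=0$ by (S2). Applying this operator to $\xi$ gives $P(0)\xi=0$. For $\xi\neq0$ we get $P(X)=X$, and so $\operatorname{ad}\xi=0$. ∎

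The next argument is in the spirit of Kohlhaase's study of invariant distributions [Ko].

**Lemma 6.2.** *If $f$ is equivariant, then $\mu_f$ vanishes on every compact open set disjoint from $N$.*

*Proof.* Fix $g\notin N$. By compactness, it suffices to show that $f_{g,n}=0$ for some $n$. Since $g^{-1}\Theta\notin\mathcal S$, there is $y\in M^{\rm la}$ with
$$\beta:=\sum_i\theta_i\,g(\xi_iy)\ne0.$$

Form the Banach algebra $R_n=M\widehat\otimes_{K_n}B_n$, where $K_n$ acts on the first factor through $g$. The natural maps $R_n\to R_{n+1}$ have norm at most $1$. They commute with the bounded derivations $D=\sum\theta_i\otimes\xi_i$.

For every $b\in M^{\rm la}$ we have
$$\|1\otimes b-g(b)\otimes1\|_{R_n}\longrightarrow0.\tag{5}$$
Indeed, let $b_0\in K_\infty$. For large $n$ the element in (5) is unchanged when $b$ is replaced by $b-b_0$. Its norm is then at most $\|b-b_0\|_n$. This tends to $|b-b_0|$, which can be made arbitrarily small.

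We now solve $Dq=1$. Put $\eta=1\otimes y-g(y)\otimes1$. By (5), the norms of $\eta$ and of $D\eta-\beta\otimes1$ in $R_n$ tend to zero. So $D\eta$ has an inverse $\kappa$ in some $R_{n_0}$. Put $\partial=\kappa D$, so that $\partial\eta=1$. There is a constant $c$ with $\|\partial^k\kappa\|\le c^{k+1}$ in $R_{n_0}$, and hence in every later $R_n$. For large $n$, the series
$$q=\sum_{k\ge0}\frac{(-1)^k\,\eta^{k+1}\,\partial^k\kappa}{(k+1)!}$$
therefore converges in $R_n$. Its derivative telescopes to $\partial q=\kappa$. Thus $Dq=1$.

Fix such an $n$, and let $x\in K_\infty$. By (4), there is a continuous $M$-linear map
$$\lambda:R_n\to M,\qquad\lambda(\theta\otimes b)=\theta f_{g,n}(xb).$$
The map $b\mapsto f_{g,n}(xb)$ is continuous and commutes with an open subgroup of $\Gamma$. So it preserves $M^{\rm la}$ and commutes with $\mathfrak g$. By (S1),
$$\lambda\big(D(\theta\otimes b)\big)=\theta\sum_i\theta_i\,\xi_i\big(f_{g,n}(xb)\big)=0.$$
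Hence $f_{g,n}(x)=\lambda(1)=\lambda(Dq)=0$. Since $K_\infty$ is dense in $M$, we get $f_{g,n}=0$. ∎

**Corollary 6.3.** *If $\mathfrak g$ is nonabelian and $f$ is equivariant, then $\mu_f$ is a measure.*

*Proof.* By Lemma 6.1, $\Gamma/N$ has positive dimension. So $M'=M^N$ is perfectoid by (R). By Lemma 6.2 and (3), $f$ is linear over $K_\infty^N$, and hence over $M'$.

The field $M''=M'K_n$ is Galois over $M'$ with group $N/(N\cap\Gamma_n)$. For $x\in M''$ we have
$$f(x)=\sum_{\gamma\in N/(N\cap\Gamma_n)}\mu_f(\gamma\Gamma_n)\,\gamma(x).$$
Finite extensions of perfectoid fields are almost étale on rings of integers [GR, §6.6]. In particular, $p$ times the diagonal idempotent of $M''\otimes_{M'}M''$ can be written $\sum x_j\otimes y_j$ with $x_j,y_j\in o_{M''}$. For $g\in N$ this gives
$$p\,\mu_f(g\Gamma_n)=\sum_jg(x_j)f(y_j).$$
The right side has absolute value at most $\|f\|$, independently of $g$ and $n$. Cosets that do not meet $N$ have mass zero. ∎

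## 7. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Every measure as in the statement defines a continuous equivariant map, and is recovered from that map by (3).

Conversely, let $f$ be equivariant and put $\mu=\mu_f$. By Corollaries 5.2 and 6.3, $\mu$ is a measure. By Lemma 4.1, $\|\mu\|=\|f\|$. Equivariance and (3) give
$$\gamma(\mu(U))=\mu(\gamma U\gamma^{-1}).\tag{6}$$

We show that $\mu$ is supported on $Z$, adapting the orbit-counting argument of [Ar]. The group $Z$ is the centralizer of $\Gamma_0$. It is also the set of elements with finite conjugacy class.

Let $U=g\Gamma_m$ be disjoint from $Z$. For $n\ge m$, the group $\Gamma_m$ acts by conjugation on the cosets of $\Gamma_n$ in $U$. For each $\gamma\in U$, the size of the orbit of $\gamma\Gamma_n$ increases to infinity with $n$. These sizes are locally constant in $\gamma$, so the divergence is uniform by compactness. By (6),
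$$\mu(U)=\sum_{\text{orbits}}\operatorname{Tr}_{E/K_m}\mu(\gamma\Gamma_n).$$
Here $\gamma\Gamma_n$ represents the orbit, and $E$ is the fixed field of its stabilizer in $\Gamma_m$. The degree $[E:K_m]$ is the size of the orbit.

Let $K^{(t)}\subset K_\infty$ be the fixed field of the $t$-th upper ramification subgroup of $\Gamma_m$. It is finite over $K_m$ by (R). In the normalized valuation of $K_m$, the different of $E/K_m$ has valuation
$$\int_{-1}^\infty\Big(1-\frac1{[E:E\cap K^{(t)}]}\Big)\,dt$$
by [CG, §2]. If $[E:K_m]>[K^{(t_0)}:K_m]$, the integrand is at least $1/2$ for $t\le t_0$. So the valuation of the different tends to infinity with $[E:K_m]$, and the ideals $\operatorname{Tr}_{E/K_m}(o_E)$ tend to zero. Since $\mu$ is bounded, letting $n\to\infty$ gives $\mu(U)=0$.

Thus $\mu$ is a measure on $Z$. By (6), its values are fixed by $\Gamma_0$, so they lie in $K_0$. If $Z$ is central, they lie in $K$. In that case the equality $\|\mu\|=\|f\|$ shows that $f$ preserves $o_M$ exactly when $\mu\in o_K[[Z]]$. ∎

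**Proof of Corollary B.** Let $K_\infty\subset K'$ be a totally ramified $\mathbf Z_p^2$-extension of $K$, and let $f$ be an equivariant $o_K$-linear endomorphism of $o_{\widehat{K'}}$. For a finite subextension $E$, the map $f$ preserves the integers of the completion of $EK_\infty$. Theorem A applies to $EK_\infty/K$, and shows that $f$ acts on $o_E$ through $o_K[\operatorname{Gal}(E/K)]$. Passing to the limit over $E$ proves the first assertion.

The second follows as in [BSS, §5]. The endomorphism ring is $\varprojlim_E\mathcal A_E$. The images of the $\mathcal A_{E'}$ in $\mathcal A_E$ all contain the finite-index subring $o_K[\operatorname{Gal}(E/K)]$, so they stabilize. By compactness, the stable image is the image of the inverse limit. By the first assertion, it is $o_K[\operatorname{Gal}(E/K)]$. ∎
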